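\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Dissipativity of the Lam\'e operator: rough coefficients and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} Cialdea and Maz'ya characterized the strict functional dissipativity of the planar Lam\'e operator by an algebraic inequality, under a smallness assumption in BMO. We show that this assumption cannot be dropped, and we find the necessary and sufficient condition for arbitrary measurable coefficients with a prescribed range. We then prove that, for every $N\ge3$ and all constant Lam\'e parameters with $\la+\mu\ne0$, the planar condition is not sufficient for $L^p$-dissipativity. This answers Problem 43 of Maz'ya's list in the negative. Finally, we determine the critical value of $pp'$ up to a bounded error, which is less than $5/4$ for three-dimensional bodies with Poisson ratio below $1/2$.

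\section{Introduction}

The displacement of an isotropic elastic body $\Om\subset\R^N$ is governed by the Lam\'e operator
\begin{equation}\label{E}
Eu=\nabla\cdot\big(\la\,(\dive u)\,I+\mu\,(\nabla u+(\nabla u)^T)\big).
\end{equation}
Dissipativity expresses the decrease of an $L^p$ or Orlicz norm along the solutions of $u'=Eu$, and it yields higher integrability in the equilibrium problem. Following \cite{CM22}, given a positive function $\vf$, we call $E$ \emph{functional dissipative}, or \emph{$L^\Phi$-dissipative}, if
\begin{equation}\label{def}
-\langle Eu,\vf(|u|)u\rangle\ge\kappa\int_\Om|\nabla(\sqrt{\vf(|u|)}\,u)|^2dx
\end{equation}
holds with $\kappa=0$ whenever $u$ and $\vf(|u|)u$ belong to $[H^1_0(\Om)]^N$. It is \emph{strictly} so if one can take $\kappa>0$. The choice $\vf(\tau)=\tau^{p-2}$ gives $L^p$-dissipativity. Put
\[
k=\frac{\la+\mu}{\la+3\mu},\quad
\Lambda\big(\tau\sqrt{\vf(\tau)}\big)=-\frac{\tau\vf'(\tau)}{\tau\vf'(\tau)+2\vf(\tau)},\quad
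s_*=\Big(1-\sup_{\tau>0}\Lambda^2(\tau)\Big)^{1/2}.
\]
In terms of the Poisson ratio, $k=1/(3-4\nu)$. In the $L^p$ case $s_*^2=4/(pp')$, where $p'=p/(p-1)$.

For $N=2$ and constant coefficients, Cialdea and Maz'ya \cite{CM06} proved that $E$ is $L^p$-dissipative if and only if
\begin{equation}\label{planar}
pp'\le 4/k^2 .
\end{equation}
The main theorem of \cite{CM22} treats variable coefficients. It says that $E$ is strictly $L^\Phi$-dissipative if and only if
\begin{equation}\label{CM}
\esssup_\Om|k|<s_*,
\end{equation}
provided that $N=2$, that $\mu^2/(\la+3\mu)$ has small BMO seminorm, and that $|\tau\vf'/\vf|$ is nondecreasing.

For $N\ge3$ condition \eqref{planar} is still necessary \cite{CM13}. Whether it is sufficient is Problem 43 in \cite{M}; see also \cite{survey}. A stronger, sufficient, condition was given in \cite{CM13}. Dindo\v s, Li and Pipher \cite[Section 5]{DLP} improved it by adding a null Lagrangian to the form and requiring pointwise positivity.

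We examine the three hypotheses under which \eqref{CM} is a criterion. The monotonicity of $|\tau\vf'/\vf|$ is superfluous (Theorem \ref{th2}). The BMO hypothesis is not, even when $\la=0$. Without it the exact condition is the following (Theorem \ref{th1}): all planar operators whose coefficients take values in a compact set $\cK$ are $L^\Phi$-dissipative if and only if there is a constant $c$ such that
\begin{equation}\label{newcond}
|\mu-c|\le s_*\mu,\qquad|\la+c|\le s_*(\la+2\mu)\qquad\text{for all }(\la,\mu)\in\cK .
\end{equation}

Our main results concern the dimension. For constant coefficients with $k\neq 0$, the operator $E$ is $L^p$-dissipative exactly when $pp'\le H_N$, for some number $H_N=H_N(k)$. We prove (Theorem \ref{th3}) that
\[
H_N<4/k^2\qquad\text{for every }N\ge3\text{ and every }k\ne0 .
\]
Thus \eqref{planar} is never the criterion when $N\ge3$ and $k\neq0$. To locate $H_N$, set
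\begin{equation}\label{Hminus}
H_N^-=\frac{(1+R)^2}{k^2},\qquad R=\sqrt{k^2+\frac{1-k^2}{N-1}} .
\end{equation}
The method of \cite{DLP} gives $H_N\ge H_N^-$, and we claim no novelty for this bound. The distance between $H_N^-$ and $4/k^2$ is unbounded. We prove (Theorems \ref{th4} and \ref{th5}) that, with an absolute constant $C$,
\begin{gather*}
H_N\le H_N^-+C\quad(k>0),\qquad H_N\le H_N^-+CN^2\quad(k<0),\\
H_3<H_3^-+5/4\quad(k>0).
\end{gather*}
We do not obtain a closed formula for $H_N$, and we do not decide whether $H_N=H_N^-$.

Section \ref{s2} fixes the notation and recalls the reduction of \eqref{def} to an integral inequality. The planar operator is studied in Section \ref{s3}. Section \ref{s4} contains the solution of Maz'ya's problem, and Section \ref{s5} the estimates of $H_N$.

\section{Preliminaries}\label{s2}

The coefficients $\la,\mu$ are real, bounded and measurable, and
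\[
\mu_0:=\essinf_\Om\,\min\{\mu,\la+2\mu\}>0,
\]
so that $|k|<1$. As in \cite[Section 5]{CM22}, vector fields are real valued. The negative results hold a fortiori for complex fields.

On $\vf$ we impose conditions (i)--(v) of \cite{CM22}. Namely, $\vf\in C^1(0,\infty)$; the function $\tau\vf(\tau)$ has positive derivative and range $(0,\infty)$; near the origin $(\tau\vf)'\asymp\tau^\varrho$ for some $\varrho>-1$, with $0<\vf(0+)<\infty$ and $\tau\vf'\to0$ if $\varrho=0$; and $\vf'$ does not change sign for large $\tau$. Then $s(\tau)=\sqrt{1-\Lambda^2(\tau)}$ is continuous and positive, and its infimum is $s_*$.

Given a unit vector $\om$ and a matrix $A$, we write, in an orthonormal basis whose first vector is $\om$,
\[
A=\begin{pmatrix}X&Z^T\\ B&M\end{pmatrix},\qquad Y=\tr M .
\]
For $N=2$ this decomposition goes back to \cite{CM06}. Define
\begin{multline*}
q_s(\la,\mu;\om,A)=(\la+2\mu)s^2X^2+\la(2XY+Y^2)\\
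+\mu\big(s^2|Z|^2+2Z\cdot B+|B|^2+|M|^2+\tr M^2\big).
\end{multline*}
This is a nondecreasing affine function of $s^2$. For a field $v$ we put $r=|v|$, $\om=v/r$ and $A=\nabla v=(\de_jv_i)$. Integrands are set equal to zero where $v=0$. If $\nabla^\perp$ denotes differentiation along $\om^\perp$, then
\begin{equation}\label{frame}
X=\de_\om r,\quad Z=\nabla^\perp r,\quad B=r\,\de_\om\om,\quad M=r\nabla^\perp\om,\quad Y=r\dive\om .
\end{equation}
Since $(\dive v)^2-\tr(\nabla v)^2$ is a divergence,
\begin{equation}\label{null}
\int\big(2XY+Y^2-2Z\cdot B-\tr M^2\big)dx=0\qquad\text{for }v\in [H^1_0(\Om)]^N .
\end{equation}

The next statement is \cite[Lemmas 6 and 7]{CM22}, written for \eqref{E} in this notation. The proofs given there apply unchanged to real fields.

\begin{lemma}\label{l1}
The operator $E$ is $L^\Phi$-dissipative (strictly $L^\Phi$-dissipative) if and only if, with $\kappa=0$ (with some $\kappa>0$),
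\begin{equation}\label{Q}
\cQ(v):=\int_\Om q_{s(|v|)}(\la,\mu;\om,\nabla v)\,dx\ge\kappa\int_\Om|\nabla v|^2dx
\end{equation}
for all $v\in[H^1_0(\Om)]^N$.
\end{lemma}

We shall test \eqref{Q} on small, rapidly oscillating perturbations of a constant.

\begin{lemma}\label{l2}
Let $D\subset\Om$ be open, $\tau>0$ and $\kappa\ge0$. For small $\delta>0$ let $\la_\delta,\mu_\delta$ be uniformly bounded coefficients. Let $\psi_\delta$ be Lipschitz fields supported in a fixed compact set $F\subset D$, with $|\psi_\delta|\le C\delta$ and $|\nabla\psi_\delta|\le C$. If
\[
\lim_{\delta\to0}\int\big(q_{s(\tau)}(\la_\delta,\mu_\delta;e_1,\nabla\psi_\delta)-\kappa|\nabla\psi_\delta|^2\big)dx<0,
\]
then for small $\delta$ inequality \eqref{Q}, with coefficients $\la_\delta,\mu_\delta$, fails for a field supported in $D$.
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(D)$ equal to $1$ near $F$, and put $v_\delta=\tau\chi e_1+\delta^{-1/2}\psi_\delta$. On $F$ we have $v_\delta\to\tau e_1$ uniformly and $\nabla v_\delta=\delta^{-1/2}\nabla\psi_\delta$. The complement of $F$ contributes $O(1)$ to both sides of \eqref{Q}. Hence $\delta\big(\cQ(v_\delta)-\kappa\int|\nabla v_\delta|^2\big)$ tends to the limit in the statement.
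\end{proof}

\section{The two-dimensional operator}\label{s3}

If $N=2$, then $\det A=XY-ZB$, and for any real $c$
\begin{multline}\label{split}
q_s+2c\det A=(\la+2\mu)(s^2X^2+Y^2)+2(\la+c)XY\\
+\mu(s^2Z^2+B^2)+2(\mu-c)ZB .
\end{multline}
The two inequalities in \eqref{newcond} say that $c_-\le c\le c_+$, where
\begin{align*}
c_-(\la,\mu)&=\max\{(1-s_*)\mu,\,-\la-s_*(\la+2\mu)\},\\
c_+(\la,\mu)&=\min\{(1+s_*)\mu,\,-\la+s_*(\la+2\mu)\}.
\end{align*}
For $p=2$, the combination of a determinant with laminates used below is familiar from homogenization; see \cite{G,GR}.

\begin{theorem}\label{th1}
Let $\Om\subset\R^2$, and let $\cK$ be a nonempty compact subset of $\{\mu>0,\ \la+2\mu>0\}$. All operators \eqref{E} whose coefficients are measurable and take values in $\cK$ are $L^\Phi$-dissipative if and only if
\begin{equation}\label{crit}
\max_\cK c_-\le\min_\cK c_+ .
\end{equation}
They are all strictly $L^\Phi$-dissipative if and only if the inequality is strict. If \eqref{crit} fails, a periodic laminate of at most two materials from $\cK$ is not $L^\Phi$-dissipative.
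\end{theorem}

\begin{proof}
\emph{Sufficiency.} Take a constant $c$ between the two sides of \eqref{crit}. Then \eqref{split} is nonnegative for $s\ge s_*$. Since $\int\det\nabla v=0$, we get $\cQ\ge0$.

If \eqref{crit} is strict, take $c$ strictly between its two sides. By compactness there is $\ep>0$ such that, on $\cK$,
\begin{equation}\label{margin}
|\mu-c|\le(s_*-\ep)\mu,\qquad|\la+c|\le(s_*-\ep)(\la+2\mu).
\end{equation}
Therefore, for $s\geq s_*$,
\begin{equation}\label{coerc}
q_s+2c\det A\ge\frac{\ep\mu_0}{s_*}\big(s_*^2X^2+Y^2+s_*^2Z^2+B^2\big)\ge\ep s_*\mu_0|A|^2,
\end{equation}
and \eqref{Q} holds with $\kappa>0$.

\emph{Necessity.} Let the maximum and the minimum in \eqref{crit} be attained at $P_1$ and $P_2$, respectively. We treat two cases together:
\begin{itemize}
\item[(a)] $c_+(P_2)<c<c_-(P_1)$ and $\kappa=0$;
\item[(b)] $c_+(P_2)\le c\le c_-(P_1)$ and $\kappa>0$ is arbitrary.
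\end{itemize}
Put $s=s(\tau)$ and $F_i(A)=q_s(P_i;e_1,A)-\kappa|A|^2$. Choose
\[
A_1=\begin{pmatrix}0&1\\-s&0\end{pmatrix}\text{ or }\begin{pmatrix}1&0\\0&s\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&1\\s&0\end{pmatrix}\text{ or }\begin{pmatrix}1&0\\0&-s\end{pmatrix},
\]
according as $c_-(P_1)$, respectively $c_+(P_2)$, is given by the first or the second entry in its definition. The values of \eqref{split} at $(P_1,A_1)$ and $(P_2,A_2)$ are
\[
2s\big(c-c_-(P_1)+O(s-s_*)\big),\qquad 2s\big(c_+(P_2)-c+O(s-s_*)\big).
\]
Fix $\tau$ with $s$ close to $s_*$. Then in both cases
\begin{equation}\label{neg}
F_i(A_i)+2c\det A_i<0\quad(i=1,2),\qquad\det A_1>0>\det A_2 .
\end{equation}

The polynomial $h\mapsto\det(A_1-hA_2)$ has a positive root. Multiplying $A_2$ by this root, we preserve \eqref{neg} and obtain $A_1-A_2=b\otimes\zeta$ with $\zeta\ne0$. The determinant is now affine on the segment $[A_1,A_2]$. So it vanishes at some point
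\[
\theta A_1+(1-\theta)A_2=\eta\otimes\xi,\qquad0<\theta<1,\quad\xi\ne0,
\]
and \eqref{neg} gives $\gamma:=\theta F_1(A_1)+(1-\theta)F_2(A_2)<0$.

Let $g$ be a $1$-periodic Lipschitz function with $g'=1-\theta$ on $(0,\theta)$ and $g'=-\theta$ on $(\theta,1)$. Define $(\la_\delta,\mu_\delta)=P_1$ where $g'(\zeta\cdot x/\delta^2)>0$, and $(\la_\delta,\mu_\delta)=P_2$ elsewhere. For $0\not\equiv\phi\in C_0^\infty(D)$ set
\[
\psi_\delta=\phi(x)\Big[\delta\sin\Big(\frac{\xi\cdot x}\delta\Big)\eta+\delta^2\cos\Big(\frac{\xi\cdot x}\delta\Big)g\Big(\frac{\zeta\cdot x}{\delta^2}\Big)b\Big].
\]
In the phase $P_i$ we have $\nabla\psi_\delta=\phi\cos(\xi\cdot x/\delta)A_i+O(\delta)$. Averaging first at scale $\delta^2$ and then at scale $\delta$, we find that the limit in Lemma \ref{l2} equals $\frac\gamma2\int\phi^2<0$.

In case (a) this is the required laminate. In case (b) we perform the construction in disjoint discs $D_j\subset\Om$ with $\kappa=1/j$, and use $P_1$ outside the discs. The resulting operator satisfies \eqref{Q} for no $\kappa>0$.
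\end{proof}

\begin{corollary}
Let $1/3<s_*<1$. All planar operators with $\la=0$ and $1\le\mu\le\Gamma$ are $L^\Phi$-dissipative if and only if $\Gamma\le2s_*/(1-s_*)$.
\end{corollary}

Indeed, here $c_-=(1-s_*)\mu$ and $c_+=2s_*\mu$. All these operators have $k=1/3$ and so satisfy \eqref{CM}, whatever $\Gamma$ is. Hence the BMO hypothesis in \cite{CM22} cannot be omitted. For $p=4$, for example, the largest admissible contrast is $\Gamma=6+4\sqrt3$.

For an individual operator one may let $c$ depend on $x$. By \cite{CLMS} and the duality between the Hardy space and BMO, there is a constant $C_*$ such that
\begin{equation}\label{clms}
\Big|\int c\det\nabla v\,dx\Big|\le C_*\|c\|_{BMO}\int|\nabla v|^2dx
\end{equation}
for $c\in L^\infty(\R^2)$ and $v\in[H^1(\R^2)]^2$. This is the estimate used in \cite{CM22}.

\begin{theorem}\label{th2}
Let $\Om\subset\R^2$. If $E$ is strictly $L^\Phi$-dissipative, then \eqref{CM} holds. Conversely, if some $c\in L^\infty(\R^2)$ satisfies \eqref{margin} a.e.\ in $\Om$ and $2C_*\|c\|_{BMO}<\ep s_*\mu_0$, then $E$ is strictly $L^\Phi$-dissipative.
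\end{theorem}

\begin{proof}
The second assertion follows from \eqref{coerc} and \eqref{clms}. For the first, put $s=s(\tau)$, $\xi=(1,1)$ and $\eta=(1,\pm s)$. Apply Lemma \ref{l2} to $\psi_\delta=\delta\phi\sin(\xi\cdot x/\delta)\eta$. Since $\phi\in C_0^\infty(\Om)$ is arbitrary, we get
\[
2s\big(s(\la+3\mu)\pm(\la+\mu)\big)=q_s(\la,\mu;e_1,\eta\otimes\xi)\ge2\kappa(1+s^2)\ge4\kappa s
\]
almost everywhere. Thus $|k|\le s-2\kappa/(\la+3\mu)$, and we let $s\to s_*$.
\end{proof}

\begin{remark}
For $c=2\mu^2/(\la+3\mu)$ one has $\mu-c=k\mu$ and $\la+c=k(\la+2\mu)$. So Theorem \ref{th2} contains the main theorem of \cite{CM22}, with no monotonicity assumption on $|\tau\vf'/\vf|$.
\end{remark}

\section{Failure of the planar criterion when $N\ge3$}\label{s4}

From now on $N\ge3$, the coefficients are constant, and $k\ne0$. (If $k=0$, then $E=\mu\Delta$.) We normalize $\mu=1$ and put
\[
a=\la+2=\frac{1+k}{1-k},\qquad n=N-1,\qquad Q_s(v)=\int_{\R^N}q_s(\la,1;\om,\nabla v)\,dx .
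\]
Note that $Q_1(v)\ge\min\{1,a\}\int|\nabla v|^2$. Let $s_N$ be the least $s\in[0,1]$ such that $Q_s\ge0$ on $[H^1(\R^N)]^N$. By cutting off, translating and dilating, we may replace this space by $[H^1_0(\Om)]^N$ for any domain $\Om$.

Adding $1-t$ times \eqref{null}, we obtain, for $t=\pm s$,
\begin{equation}\label{I}
Q_s(v)=\int\Big(at^2X^2+(a-1-t)(2XY+Y^2)+|tZ+B|^2+|M|^2+t\tr M^2\Big)dx .
\end{equation}
We also recall that if $\om=\nabla f/|\nabla f|$, then $M/r$ is the second fundamental form of the level sets of $f$, and
\begin{equation}\label{curv}
\de_\om\om=\nabla^\perp\log|\nabla f| .
\end{equation}

\begin{theorem}\label{th3}
If $N\ge3$ and $k\ne0$, then $s_N>|k|$.
\end{theorem}

The test field will be a small perturbation of a constant by $J$ standing waves. Their self-interactions cost an amount of order $J$, while their mutual interactions gain an amount of order $J^2$. Extracting a sign from the interaction of plane waves is an idea that appears in \v Sver\'ak's example \cite{S}.

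\begin{proof}
We first construct a periodic field in $\R^3$ for which the integrand of \eqref{I}, with $t=k$, has negative mean. Means are denoted by $\langle\cdot\rangle$, and points by $(x',z)\in\R^2\times\R$. Let
\[
f=z+\ep f_1+\ep^2f_2,\qquad g=|\nabla f|,\qquad\om=\nabla f/g,\qquad r=g^{-1/k},
\]
where $f_1,f_2$ are trigonometric polynomials with a common period $T$ in each variable, and $\ep$ is small.

By \eqref{curv}, $kZ+B=0$. The matrix $M$ is symmetric, so $|M|^2=\tr M^2=Y^2-2r^2K$, where $K$ is the Gauss curvature of the level surfaces of $f$. Moreover $a-1-k=ak$ and $kX+Y=rg\dive(g^{-2}\nabla f)$. Hence the integrand of \eqref{I} equals
\begin{equation}\label{W}
\mathcal W=a\,r^2g^2\big(\dive(g^{-2}\nabla f)\big)^2-2(1+k)\,g^{-2/k}K .
\end{equation}

Let $J$ be even. Take $J/2$ distinct unit vectors with rational coordinates in the open first quadrant of $\R^2$, together with their rotations by $\pi/2$. Call these vectors $\xi_1,\dots,\xi_J$. No two are parallel, and $\sum\xi_j\otimes\xi_j=\frac J2I$. Put
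\[
\gamma_j=\cos(\xi_j\cdot x'),\qquad G=\sum_j\gamma_j,\qquad f_1=G(x')\cos z .
\]

\emph{The first term of \eqref{W}.} Let $\square=\Delta_{x'}-\de_z^2$, so that $\square f_1=0$. With $h=f-z$ we have
\[
g^4\dive(g^{-2}\nabla f)=g^2\Delta f-2\nabla^2f(\nabla f,\nabla f)
=(1+2h_z)\square h-2\de_z|\nabla_{x'}h|^2+O(\ep^3).
\]
Therefore
\[
\dive(g^{-2}\nabla f)=\ep^2\big(\square f_2+2\sin2z\,|\nabla G|^2\big)+O(\ep^3),
\]
where
\[
2|\nabla G|^2=\sum_{j,l}\xi_j\cdot\xi_l\big[\cos((\xi_j-\xi_l)\cdot x')-\cos((\xi_j+\xi_l)\cdot x')\big].
\]
The operator $\square$ multiplies $\sin2z\cos(\eta\cdot x')$ by $4-|\eta|^2$. Among the frequencies $\xi_j\pm\xi_l$, only the vectors $2\xi_j$ have length $2$. We can thus choose $f_2$ so that
\[
\square f_2+2\sin2z\,|\nabla G|^2=-\sin2z\sum_j\cos(2\xi_j\cdot x').
\]
The mean of the first term of \eqref{W} is then $aJ\ep^4/4+O(\ep^5)$.

\emph{The second term of \eqref{W}.} Since $2K=(\dive\om)^2-\tr(\nabla\om)^2$ is the divergence of a periodic field, $\langle K\rangle=0$. Next, $f$ maps $(\R/T\mathbb Z)^3$ onto $\R/T\mathbb Z$. Its level sets are tori, because $f_z>0$. The coarea formula and the Gauss--Bonnet theorem give $\langle gK\rangle=0$. Now
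\begin{gather*}
g^{-2/k}=1-\frac2k(g-1)+\frac{2+k}{k^2}(g-1)^2+O(\ep^3),\\
g-1=\ep\,\de_zf_1+O(\ep^2),\qquad K=\ep^2\det\nabla_{x'}^2f_1+O(\ep^3).
\end{gather*}
Using $\langle\sin^2z\cos^2z\rangle=1/8$, we find
\[
\langle g^{-2/k}K\rangle=\frac{2+k}{8k^2}\,\langle G^2\det\nabla^2G\rangle\,\ep^4+O(\ep^5).
\]
By the Cauchy--Binet formula,
\[
\det\nabla^2G=\sum_{j<l}(\xi_j\wedge\xi_l)^2\gamma_j\gamma_l,\qquad\sum_{j<l}(\xi_j\wedge\xi_l)^2=\frac{J^2}4 .
\]
Every product of the $\gamma_j$ has nonnegative mean. Hence $\langle G^2\gamma_j\gamma_l\rangle\ge2\langle\gamma_j^2\gamma_l^2\rangle=1/2$ for $j<l$, and $\langle G^2\det\nabla^2G\rangle\ge J^2/8$.

\emph{Conclusion.} We have shown that
\[
\langle\mathcal W\rangle\le\Big(\frac{aJ}4-\frac{(1+k)(2+k)}{32k^2}J^2\Big)\ep^4+O(\ep^5).
\]
Fix $J$ so that the bracket is negative, and then $\ep$ so that $\langle\mathcal W\rangle<0$.

If $N>3$, regard $v=r\om$ as independent of the remaining variables, with the remaining components zero. This does not change the integrand of \eqref{I}. Take $0\le\chi\in C_0^\infty(\R^N)$, $\chi\not\equiv0$, and put $v_L=\chi(x/L)v$. Where $v_L\ne0$ its direction is $\om$, and $\nabla v_L=\chi(x/L)\nabla v+O(1/L)$. So, by \eqref{I},
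\[
L^{-N}Q_{|k|}(v_L)\to\langle\mathcal W\rangle\int\chi^2dx<0\qquad(L\to\infty).
\]
Thus $Q_{|k|}$ takes a negative value, which means that $s_N>|k|$.
\end{proof}

Define $H_N=4/s_N^2$. Theorem \ref{th3} says that $H_N<4/k^2$.

\begin{corollary}
Let $N\ge3$ and $k\ne0$, and suppose that $|\tau\vf'/\vf|$ is nondecreasing. Then $E$ is $L^\Phi$-dissipative if and only if $s_*\ge s_N$, and strictly so if and only if $s_*>s_N$. In particular, $E$ is $L^p$-dissipative if and only if $pp'\le H_N$. It is not $L^p$-dissipative on the nonempty range $H_N<pp'\le4/k^2$, although \eqref{planar} holds there.
\end{corollary}

\begin{proof}
We always have $\cQ\ge Q_{s_*}$. Under the present hypothesis $s(\tau)\to s_*$ as $\tau\to\infty$ \cite[Lemma 8]{CM22}. Hence $L^{-2}\cQ(Lv)\to Q_{s_*}(v)$ as $L\to\infty$, and \eqref{Q} is equivalent to $Q_{s_*}(v)\ge\kappa\int|\nabla v|^2$. With $\kappa=0$ this means $s_*\geq s_N$.

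If $s_*>s_N$, then $Q_{s_*}$ is a convex combination of $Q_{s_N}$ and $Q_1$ with positive weight on $Q_1$, so one can take $\kappa>0$. Conversely, if $\kappa>0$ is admissible, then $Q_s\ge0$ for $s$ slightly less than $s_*$, so $s_*>s_N$.
\end{proof}

\section{Estimates of the critical exponent}\label{s5}

With $R$ as in \eqref{Hminus}, we have $|k|<R<1$ and $n(R^2-k^2)=1-k^2$. Put
\[
t_0=\frac{2k}{1+R},\qquad s_0=|t_0|<1,\qquad\al=\frac{n(R+k)}{(1+k)t_0}=\frac{1-k}{(R-k)t_0}.
\]
Then $H_N^-=4/s_0^2$ and $t_0\al>1$. If $k>0$, then also $\al>n$. Substitution gives
\begin{equation}\label{al}
a-1-t_0=\frac{at_0^2\al}n,\qquad a-1-t_0+\frac{1+t_0}n=\frac{at_0^2\al^2}{n^2}.
\end{equation}
For $|t|\le1$, splitting $M$ into its symmetric and skew parts shows that $|M|^2+t\tr M^2\ge(1+t)Y^2/n$. By \eqref{al}, the integrand of \eqref{I} with $t=t_0$ is therefore at least
\[
at_0^2(X+\al Y/n)^2+|t_0Z+B|^2\ge0 .
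\]
This is the argument of \cite{DLP}, and it proves $H_N\ge H_N^-$.

To bound $H_N$ from above we look for near equality. The inequality for $M$ is an equality when $\om$ is normal to a family of spheres. We thus use toroidal coordinates if $k>0$ and bispherical coordinates if $k<0$:
\begin{align*}
k>0:&\quad x=U^{-1}(\vartheta\sinh\rho,\sin\si),&&U=\cosh\rho+\cos\si,&&\rho>0,\ |\si|<\pi;\\
k<0:&\quad x=U^{-1}(\vartheta\sin\rho,\sinh\si),&&U=\cos\rho+\cosh\si,&&0<\rho<\pi,\ \si\in\R.
\end{align*}
Here $\vartheta\in S^{n-1}$. The Euclidean metric is $U^{-2}(d\si^2+d\rho^2+U_\rho^2d\vartheta^2)$, and $dx=U^{-N}|U_\rho|^{n-1}d\si\,d\rho\,d\vartheta$.

Take $\om=\nabla\si/U$ and $r=r(\si,\rho)$. By \eqref{frame} and \eqref{curv},
\begin{equation}\label{comp}
X=Ur_\si,\qquad M=-rU_\si I,\qquad Y=-nrU_\si,\qquad Z=Ur_\rho,\qquad B=rU_\rho,
\end{equation}
where $Z$ and $B$ are identified with their only components, which lie along $\nabla\rho$. If $X=\eta\,rU_\si$, then \eqref{I} becomes
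\begin{gather}
Q_s(v)=\int\big(P(t,\eta)\,r^2U_\si^2+|tZ+B|^2\big)dx,\label{QP}\\
P(t,\eta)=at^2\eta^2+(a-1-t)(n^2-2n\eta)+(1+t)n .\notag
\end{gather}
By \eqref{al} we have $P(t_0,\al)=0$, and so
\begin{equation}\label{P}
P(t,\al)=(t-t_0)\big[a\al^2(t+t_0)+n(2\al-n+1)\big].
\end{equation}

The fields below do not have compact support, so we record when they may be used. The direction $\om$ is smooth outside the set $\{U=\infty\}$, which has codimension at least two. Near that set $|U_\si|+|U_\rho|=O(U)$. As $|x|\to\infty$ we have $U\asymp|x|^{-2}$ and $|U_\si|+|U_\rho|=O(|x|^{-1})$. Suppose that
\begin{equation}\label{adm}
|\nabla v|\le\tilde r\,(|U_\si|+|U_\rho|),\qquad r\le\tilde r\le\mathrm{const}\cdot\min\{U^\beta,U^{-1}\},\qquad4\beta+2>N .
\end{equation}
Then $v$ is Lipschitz, and the gradient of $\chi(x/L)v$ tends to $\nabla v$ in $L^2$ if $\chi$ is a nonnegative cut-off equal to $1$ near the origin. The cut-off does not alter $\om$. So \eqref{null} and \eqref{I} hold for $v$, and $Q_s(v)<0$ implies $s_N>s$.

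\subsection{The $N$-dimensional case}

\begin{theorem}\label{th4}
There is an absolute constant $C$ such that, for all $N\ge3$,
\[
0\le H_N-H_N^-\le\begin{cases}C&\text{if }k>0,\\ CN^2&\text{if }k<0.\end{cases}
\]
In particular, $k^2H_N\to\big(1+1/\sqrt{N-1}\big)^2$ as $k\to0$.
\end{theorem}

\begin{proof}
Only the upper bound remains. By Theorem \ref{th3}, $H_N<4/k^2\le16/s_0^2$. We may therefore assume that $s_0\le\delta_0$ if $k>0$, and $s_0\le\delta_0/N$ if $k<0$, where $\delta_0$ is a small absolute constant.

Let $0<s<s_0$ and $t=s\operatorname{sign}k$. Put $V=1+\cosh\rho$ if $k>0$, and $V=1+\cos\rho$ if $k<0$. Define
\[
w=U/V,\qquad u=1-w,\qquad r=w^\al V^{-1/t},\qquad m=2\al-N .
\]
From \eqref{comp},
\begin{equation}\label{tZB}
X=\al\,rU_\si,\qquad tZ+B=(1+t\al)\,u\,B .
\end{equation}

We check \eqref{adm} with $\tilde r=\mathrm{const}\cdot r(1+w)$. If $k>0$, then $w\le1$ and $r\le\min\{U^\al,U^{-1/s}\}$, so we take $\beta=\al>n$. If $k<0$, then $w\ge1$, $V\le2$ and $|\al|>1/s_0\ge2$. Hence $rw\le\mathrm{const}\cdot\min\{U^{1/s},U^{-1}\}$, and we take $\beta=1/s\geq N$.

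In both cases $m+2=2\al-n+1$ has the sign of $k$, and $|m|\ge|\al|/2>1/(2s_0)$. Consequently
\begin{equation}\label{m}
0<1+t\al\le2t_0\al\le4s_0|m| .
\end{equation}

Let $\E$ denote the mean with respect to the measure $|B|^2dx$. We claim that
\begin{equation}\label{mom}
\E u^2\le C_1/m^2,
\end{equation}
where the constants $C_j$ are absolute. It is enough to prove this for fixed $\rho$ and $\vartheta$. The density in $\si$ is then proportional to $(1-u)^m$. Put $y=2/V$.

If $k>0$, then $u=y\sin^2(\si/2)$, so $y\si^2/\pi^2\le u\le y\si^2/4$. Let $\ell=\min\{1,(my)^{-1/2}\}$. Since $u^2(1-u)^m\le C_2m^{-2}e^{-mu/2}$, we have
\[
\int_{-\pi}^\pi u^2(1-u)^md\si\le C_3m^{-2}\ell .
\]
On the other hand $(1-u)^m\ge3/4$ for $|\si|\le\ell$. This gives \eqref{mom}.

If $k<0$, then $h=-u=y\sinh^2(\si/2)$ has density proportional to
\[
h^{-1/2}(y+h)^{-1/2}(1+h)^{-|m|},\qquad h>0 .
\]
Removing the decreasing factor $(y+h)^{-1/2}$ can only increase the mean of $h^2$. That mean is therefore at most $\frac34(|m|-\frac32)^{-1}(|m|-\frac52)^{-1}$, and \eqref{mom} follows again.

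By \eqref{m} and \eqref{mom}, $\ep^2:=(1+t\al)^2\E u^2\le C_4s_0^2$, which is at most $1/4$ if $\delta_0$ is small. Put $\mathcal I=\int r^2U_\si^2\,dx$. Inserting \eqref{comp} and \eqref{tZB} in \eqref{null} gives
\[
\int\big(1-(1+t\al)u\big)|B|^2dx=\tfrac12\,nt(m+2)\,\mathcal I .
\]
The left side is at least $(1-\ep)\int|B|^2$, so $\int|B|^2\le ns|m+2|\,\mathcal I$. Both terms in the bracket of \eqref{P} have the sign of $k$, whence $P(t,\al)\le-(s_0-s)\,n|m+2|$. Now \eqref{QP} yields
\[
Q_s(v)=P(t,\al)\,\mathcal I+\ep^2\int|B|^2dx\le n|m+2|\,\mathcal I\,\big(s-s_0+C_4s_0^3\big).
\]
This is negative for $s=s_0-2C_4s_0^3$. Hence $H_N\le4s_0^{-2}(1-2C_4s_0^2)^{-2}\le H_N^-+C$.
\end{proof}

\subsection{The three-dimensional case}

For $N=3$ and $\la+\mu>0$, that is, for Poisson ratio $\nu<1/2$, a different choice of $r$ makes all the integrals elementary.

\begin{theorem}\label{th5}
If $N=3$ and $k>0$, then
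\[
H_3^-\le H_3<H_3^-+\frac54,\qquad\text{where}\quad H_3^-=\frac1{k^2}\bigg(1+\sqrt{\frac{1+k^2}2}\,\bigg)^2 .
\]
\end{theorem}

\begin{proof}
Define $t\in(0,t_0)$ by $t^{-2}=t_0^{-2}+5/16$. We must show that $Q_t$ takes a negative value. Let
\[
r=U^{-1/t}(1+\cos\si)^b,\qquad W=\frac U{1+\cos\si},\qquad b=\Big(\al+\frac1t\Big)\frac{2+t}{2+2t}.
\]
By \eqref{comp}, $tZ+B=0$ and $X=\eta\,rU_\si$ with $\eta=bW-1/t$. Since $\al>2$,
\[
\beta:=b-\frac1t=\frac{\al(2+t)-1}{2+2t}>1 .
\]
We have $rW\le\mathrm{const}\cdot\min\{U^\beta,U^{1-1/t}\}$ and $r\le\mathrm{const}\cdot\min\{U^\beta,U^{-1/t}\}$. The factor $W$ enters $\nabla v$ only through the term $rWU_\si$, and here $|U_\si|\le1$. So $v$ is Lipschitz and has the decay required in \eqref{adm}, and it may be used as a test field.

Because $N=3$, we have $dx=U^{-3}dU\,d\si\,d\vartheta$. Hence $r^2U_\si^2dx$ is the product of $W^{-3-2/t}dW$ on $(1,\infty)$ and a finite measure in $(\si,\vartheta)$. Let $\mathcal I$ be its total mass and $\E$ the corresponding mean. Then $\E W=(2+2t)/(2+t)$ and $\E W^2=1+t$, so that
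\[
\E\eta=\al,\qquad\E(\eta-\al)^2=\frac{(1+t\al)^2}{4(1+t)} .
\]
As $P(t,\eta)$ is quadratic in $\eta$, formula \eqref{QP} gives
\[
\frac{Q_t(v)}{\mathcal I}=P(t,\al)+\frac{at^2(1+t\al)^2}{4(1+t)} .
\]

Put $\tau=t_0\al>1$. The function $(1+t\al)^2/(1+t)$ increases with $t$, so it is at most $(1+\tau)^2/(1+t_0)$. From \eqref{P} and $t_0^2-t^2=\frac5{16}t^2t_0^2$ we get
\[
P(t,\al)\le-\tfrac5{16}\,t^2\,(a\tau^2+2\tau-t_0).
\]
For $n=2$ the identities \eqref{al} give $t_0^2\al(\al-1)=2$ and $a(\al-2)=(1+t_0)(\al-1)$, that is,
\[
t_0=\tau-\frac2\tau,\qquad\frac{1+t_0}a=2-\frac{\tau^2}2 .
\]
Substituting, we arrive at
\[
\frac{Q_t(v)}{\mathcal I}\le-\frac{at^2}{32\,\tau(1+t_0)}\big(5\tau^4+2\tau^3-26\tau^2-8\tau+40\big).
\]
Write $\tau=\frac32+h$, with $h>-\frac12$. The polynomial equals
\[
\tfrac{25}{16}-5h+\tfrac{101}2h^2+32h^3+5h^4\ \ge\ \tfrac{25}{16}-5h+\tfrac{69}2h^2>0 .
\]
Thus $Q_t(v)<0$, and $H_3<4/t^2=H_3^-+5/4$.
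\end{proof}

\begin{remark}
Let $\la=\mu$, that is, $\nu=1/4$ and $k=1/2$. The planar condition allows all $p$ from $2$ up to $8+4\sqrt3=14.92\ldots$ Theorem \ref{th5} gives $12.82<H_3<14.08$, while $pp'=169/12>14.08$ for $p=13$. Hence the operator $\Delta+2\nabla\dive$ is $L^{13}$-dissipative in the plane but not in space. Its critical exponent in $\R^3$ lies between $11.7$ and $13$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CM06} A. Cialdea, V. Maz'ya, Criteria for the $L^p$-dissipativity of systems of second order differential equations, \emph{Ric. Mat.} 55 (2006), 233--265.

\bibitem{CM13} A. Cialdea, V. Maz'ya, $L^p$-dissipativity of the Lam\'e operator, \emph{Mem. Differential Equations Math. Phys.} 60 (2013), 111--133.

\bibitem{CM22} A. Cialdea, V. Maz'ya, Criterion for the functional dissipativity of the Lam\'e operator, arXiv:2108.06299.

\bibitem{survey} A. Cialdea, V. Maz'ya, A survey of functional and $L^p$ dissipativity theory, arXiv:2111.02292.

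\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, Compensated compactness and Hardy spaces, \emph{J. Math. Pures Appl.} 72 (1993), 247--286.

\bibitem{DLP} M. Dindo\v s, J. Li, J. Pipher, The $p$-ellipticity condition for second order elliptic systems and applications to the Lam\'e and homogenization problems, arXiv:2007.13190.

\bibitem{GR} A. Gloria, M. Ruf, Loss of strong ellipticity through homogenization in 2D linear elasticity: a phase diagram, arXiv:1805.05150.

\bibitem{G} S. Guti\'errez, Laminations in linearized elasticity: the isotropic non-very strongly elliptic case, \emph{J. Elasticity} 53 (1998/99), 215--256.

\bibitem{M} V. Maz'ya, Seventy five (thousand) unsolved problems in analysis and partial differential equations, \emph{Integral Equations Operator Theory} 90 (2018), article 25.

\bibitem{S} V. \v Sver\'ak, Rank-one convexity does not imply quasiconvexity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 120 (1992), 185--189.

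\end{thebibliography}
\end{document}
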